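\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\title[Double planes with $p_g=q=1$, $K^2=8$]{Double planes of general type with $p_g=q=1$ and $K^2=8$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\mO}{\mathcal{O}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\hE}{\widehat{E}}
\newcommand{\sg}{\mathfrak{s}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\sn}{\operatorname{sn}}

\begin{document}

\begin{abstract}
We determine all minimal surfaces of general type with $p_g=q=1$, $K^2=8$ that have an involution with rational quotient. Each of them is a free quotient $(C\times F)/G$ with $C$ hyperelliptic, and they fill exactly four connected components of the moduli space, of dimensions $5$, $4$, $4$, $3$. Polizzi had obtained the first three under the hypothesis that the bicanonical map factors through the involution. We also show that the rationality of the quotient is needed: there is a double cover of a bielliptic surface with the same invariants which is not isogenous to a product.
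\end{abstract}

\maketitle

\section{Introduction}

A \emph{double plane} is a surface $S$ with an involution $\sigma$ such that $S/\sigma$ is rational. Pardini proved in [Par03] that every minimal double plane of general type with $p_g=q=0$, $K_S^2=8$ is \emph{isogenous to a product}, that is, a quotient of a product of two curves by a finite group acting freely.

For $p_g=q=1$, $K_S^2=8$ the analogous statement has been known under an additional hypothesis. Polizzi showed in [Pol06] that if the bicanonical map factors through $\sigma$, then it has degree $2$ and $S$ is isogenous to a product, of one of the types $I$, $II$, $III$ below. Borrelli [Bor08] proved that these are the only surfaces with such invariants whose bicanonical map is not birational. They are not the only double planes, since Rito [Ri10] found by computer one whose bicanonical map is not composed with the involution. The surfaces with $p_g=q=1$ that are isogenous to a product were listed by Carnovale and Polizzi [CP09]. These results leave open whether every double plane appears in that list.

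The purpose of this paper is to remove the hypothesis on the bicanonical map altogether.

\begin{theorem}\label{main}
Let $S$ be a minimal surface of general type with $p_g=q=1$, $K_S^2=8$, and let $\sigma$ be an involution of $S$ with rational quotient. Then $S=(C\times F)/G$, where the finite group $G$ acts faithfully on the smooth curves $C$, $F$ and freely on their product, $C/G$ is elliptic and $F/G\cong\PP^1$. The curve $C$ is hyperelliptic, and $\sigma$ is induced by its hyperelliptic involution. The possibilities are:
\begin{itemize}
\item[$I$.] $g(C)=3,\ g(F)=3,\ G\cong\ZZ_2\times\ZZ_2$;
\item[$II$.] $g(C)=3,\ g(F)=4,\ G\cong S_3$;
\item[$III$.] $g(C)=3,\ g(F)=5,\ G\cong D_4$;
\item[$IV$.] $g(C)=5,\ g(F)=4,\ G\cong D_6$.
\end{itemize}
The double planes of each type form one irreducible connected component of the moduli space. The dimensions are $5$, $4$, $4$, $3$ respectively.
\end{theorem}

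In particular, for these invariants the property of being a double plane is preserved by deformation, and Rito's example is of type $IV$. The four components themselves occur in [CP09]. What is new is that there are no other double planes.

One would like to have the same structure theorem with no hypothesis on $S$; this is the subject of Problem 1 in [Pol06]. It fails even for surfaces having an involution whose quotient has geometric genus zero.

\begin{proposition}\label{example}
There is a minimal surface of general type with $p_g=q=1$, $K^2=8$ which is birational to a double cover of a bielliptic surface and whose universal cover is not the bidisk. In particular it is not isogenous to a product.
\end{proposition}

When $p_g=0$ one has $h^{1,1}=2$, so $S/\sigma$ has Picard number $2$ and the results of [DMP02] apply. Here $h^{1,1}=4$, and most of our work consists in excluding the Picard numbers $3$ and $4$.

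The paper is organized as follows. In Section \ref{pencil} we find a hyperelliptic pencil on $S$ and prove Theorem \ref{main}, apart from two numerical cases (A) and (B). In Section \ref{tools} we transfer these cases to an elliptic ruled surface. In Section \ref{caseB} we exclude (B), using the residue theorem and the combinatorics of the multiple points of the branch curve. In Section \ref{caseA} we show that in case (A) the Albanese fibres have genus $4$ or $5$. The tool is a family of rank $2$ bundles, treated with the methods of Reider [Re88] and Langton [La75]. In Section \ref{last} we exclude these two genera by direct computation. Section \ref{bielliptic} contains the proof of Proposition \ref{example}, and Section \ref{open} two open problems.

\medskip
\noindent\textbf{Notations and conventions.} We work over $\CC$. Line bundles are often written additively; $\sim$ and $\equiv$ denote linear and numerical equivalence. $D_n$ is the dihedral group of order $2n$. In Sections \ref{pencil}--\ref{last}, $(S,\sigma)$ is as in Theorem \ref{main}, $K=K_S$, $T=S/\sigma$, and $\alpha\colon S\to E$ is the Albanese fibration, with general fibre $F$. We put $\hE=\Pic^0(E)=\Pic^0(S)$.

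\section{The hyperelliptic pencil}\label{pencil}

\subsection{Preliminaries}
We have $c_2(S)=h^{1,1}(S)=4$. By Miyaoka's inequality [Mi84], $S$ contains no smooth rational curve, so $K$ is ample. By [Xi85, Th\'eor\`eme 2.2 and Corollaire 3, p.~51], $S$ has no genus $2$ fibration. For a fibration of genus $g$ of $S$ over a curve of genus $b$, the Zeuthen--Segre formula reads
\begin{equation}\label{ZS}
4=4(g-1)(b-1)+\sum_D c(D),\qquad c(D)=K(D-D_{\rm red})-D_{\rm red}^2+\mu(D_{\rm red}).
\end{equation}
Here $D$ runs over the fibres and $\mu$ is the total Milnor number. The three terms of $c(D)$ are nonnegative. For $\alpha$ we get $\sum c(D)=4$.

The fixed locus of $\sigma$ consists of a smooth curve $R$ and $\nu$ isolated points, which give the nodes of $T$. The pullback of $K_T$ is $K-R$, so $R\ne0$. Since $K$ and $F$ are invariant classes, $\rho(T)=2+s$ with $0\le s\le2$. As $\sigma$ acts by $-1$ on $H^1(\mO_S)$ and on $H^2(\mO_S)$, the holomorphic and topological Lefschetz formulae give
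\[
\nu=KR+4,\qquad R^2=-2s.
\]
Thus $KR$ is even and $\nu\ge6$. Moreover $\sigma$ induces a reflection of $E$. Hence every component of $R$ lies in a fibre of $\alpha$, and it has odd multiplicity there.

\subsection{The numerical cases}

\begin{proposition}\label{numerical}
$T$ is the blow-up at $s$ distinct smooth points of a conic bundle $T_0\to\PP^1$ with $\rho(T_0)=2$. The induced fibration $\beta\colon S\to\PP^1$ has $\nu/2$ fibres divisible by $2$, and $\sigma$ is the hyperelliptic involution on its general fibre $C$. If $g(C)=u+1$, one of the following holds:
\[
\begin{array}{c|cccc}
 & s & u & KR & \nu\\ \hline
(1)&0&2&8&12\\
(2)&0&4&6&10\\
{\rm(A)}&1&10&4&8\\
{\rm(B)}&2&6&4&8
\end{array}
\]
In cases {\rm(A)}, {\rm(B)} one can choose $T_0$ so that the preimage in $S$ of each exceptional curve has canonical degree $u-2$.
\end{proposition}

\begin{proof}
Run the minimal model program on $T$. The curve contracted by a birational step comes from a $(-1)$-curve on the minimal resolution. Having negative square, it passes through at most one node, and it is contracted to a smooth point. A rational surface with only nodes and $\rho=1$ has at most one node [DMP02, Theorem 3.3]. Since $\nu\ge6$ and $\rho(T)\le4$, the program therefore ends after $s$ steps with a conic bundle $T_0$. Its singular fibres are double and contain two nodes each, and there are at least two of them.

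Put $KC=2u$, so that $RC=2u+4$. Some fibre of $\beta$ is divisible by $2$, hence $u=2v$ is even. Let $J_i\subset S$ be the total pullback of the $i$-th contracted curve. Then $J_i^2=-e_i$, where $e_i=1$ if that curve contains a node and $e_i=2$ otherwise. Set $\kappa_i=KJ_i$. We have
\[
RJ_i=\kappa_i+2,\qquad \kappa_i\equiv e_i\ (\mathrm{mod}\ 2),\qquad 0<\kappa_i<2u.
\]
The invariant class $(u+2)K-uR$ is orthogonal to $C$, so it is a combination of $C$ and the mutually orthogonal $J_i$. Its degree on $J_i$ is $2(\kappa_i-u)$. Computing its square, with $KR=2r$, we find
\[
\sum_i\frac{(u-\kappa_i)^2}{e_i}=2sv^2+4(v+1)\big((r-2)v-2\big).
\]
If $s=0$ then $(r-2)v=2$, which gives (1) and (2).

Let $s>0$. The right-hand side is even, and divisible by $4$ if $s=2$, while a term with $e_i=1$ is an odd square. Hence all $e_i=2$. Writing $|u-\kappa_i|=2a_i$ with $a_i\le v-1$, we obtain
\[
0<\sum_i(v^2-a_i^2)=2(v+1)\big(2-(r-2)v\big)\le 2v^2 ,
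\]
which forces $r=2$. For $s=1$ the equation is $(v-2)^2-a_1^2=8$, so $v=5$, $a_1=1$. For $s=2$ it is $\sum((v-1)^2-a_i^2)=6$, so $v=3$, $a_1=a_2=1$.

Thus $\kappa_i=u\pm2$. Recall that $K$ is ample and has degree $u$ on a half fibre. If a fibre of $T_0$ contains just one centre and $\kappa_i=u+2$, it is smooth, and we contract the other component instead. If it contains both centres, possibly infinitely near, it is smooth and becomes a chain of three curves whose preimages have canonical degree $4$. We then contract the two ends.
\end{proof}

Sections \ref{tools}--\ref{last} are devoted to the following statement.

\begin{theorem}\label{exclusion}
Cases {\rm(A)} and {\rm(B)} do not occur.
\end{theorem}

\subsection{The four families}

\begin{proof}[Proof of Theorem \ref{main}, assuming Theorem \ref{exclusion}]
In case (1) the trace of $\sigma$ on $H^0(2K)$ is $(\nu+3KR)/4=9=h^0(2K)$. So the bicanonical map factors through $\sigma$, and all the assertions for types $I$, $II$, $III$ are proved in [Pol06].

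In case (2), formula \eqref{ZS} for $\beta$ gives $\sum c(D)=20$, and each of the five double fibres has $c\ge4$. Hence they are twice a smooth curve, and all other fibres are smooth. After a base change we get a smooth complete family of hyperelliptic curves. It is isotrivial, because their moduli space is affine. By [Se96], $S=(C\times F)/G$ with a free action, faithful on both factors. The cover $F\to F/G=\PP^1$ has five branch points of order $2$, and $C/G=E$.

Since $C/G$ is elliptic, $G$ does not contain the hyperelliptic involution, so it embeds in $PGL_2(\CC)$. The Hurwitz formula gives $|G|=4(g(F)-1)\ge8$ and $|G|\le16$. As $G$ is generated by five involutions with product $1$, it is $D_4$, $D_6$ or $D_8$. In $D_4$ and $D_8$ both classes of reflections must occur among the five, and so must the central involution, because the number of reflections is even. Then every involution has fixed points on $F$. This contradicts freeness, since $C\to E$ is ramified. Hence $G=D_6$ and $g(F)=4$.

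By the Main Theorem of [CP09], the surfaces isogenous to a product with these data form one connected component of the moduli space, of dimension $3$. It is irreducible by [Ca00]. It remains to see that $C$ is always hyperelliptic there. On the curves $y^2=x^{12}+ax^6+1$, $a\ne\pm2$, let $D_6$ act by
\[
r(x,y)=(e^{\pi i/3}x,-y),\qquad r'(x,y)=(1/x,-y/x^6).
\]
Only $r^2$ and $r^4$ have fixed points, namely the four points over $x=0,\infty$, so the quotient is elliptic. Let $F\to\PP^1$ have monodromy $(r',r',rr',r^4r',r^3)$. The diagonal action is free, and we obtain a family with $1+2$ moduli. It is dense in the component, and being hyperelliptic is a closed condition. Finally, when $C$ is hyperelliptic, the quotient of $S$ by the induced involution is ruled over $F/G$, hence rational.
\end{proof}

\section{An auxiliary ruled surface}\label{tools}

Assume we are in case (A) or (B). Let $E'\to\PP^1$ be the double cover branched at the points under the four double fibres of $T_0$. Base change and normalization turn $S$, $T$, $T_0$ into smooth surfaces $\tS$, $Y$, $X$, each with a covering involution $\iota$. Then:
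\begin{itemize}
\item $\varepsilon\colon\tS\to S$ is \'etale;
\item $X$ is a $\PP^1$-bundle over $E'$, on which $\iota$ has eight fixed points;
\item $p\colon Y\to E'$ is the blow-up of $X$ at $2s$ points, the \emph{centres}, permuted freely by $\iota$;
\item $\pi\colon\tS\to Y$ is a double cover branched along a smooth curve $B\sim2L$.
\end{itemize}
Let $f$ be a fibre of $p$, let $A$ be the numerical class $-K_X/2$, and let $Z=\sum Z_i$ be the exceptional divisor. Thus $A^2=0$, $Af=1$ and $K_Y\equiv-2A+Z$.

Pulling back to $\tS$ identifies isometrically the $\sigma$-invariant rational classes on $S$ with the $\iota$-invariant ones on $Y$. Under this identification $R$, $K$, $C$ correspond to $L$, $K_Y+L$, $2f$. From $Lf=u+2$, $LZ_i=u/2$ and $L^2=-2s$ we get
\begin{equation}\label{classes}
L\equiv(u+2)A+2f-\tfrac u2Z,\qquad K_Y+L\equiv uA+2f-\tfrac{u-2}{2}Z ,
\end{equation}
and the latter class is ample.

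We shall use three elementary remarks.
\begin{itemize}
\item[(i)] An invariant integral class contains an invariant line bundle, as $\iota$ acts by $-1$ on $\Pic^0$.
\item[(ii)] A linearized line bundle in $\Pic^0(E')$ on which $\iota$ has the same sign at all fixed points is trivial.
\item[(iii)] On a surface ruled over $E'$, a class $D$ with $Df\ge0$ and $\chi(D)\ge0$ contains an effective divisor. Indeed its direct image has degree $\ge0$, and so has a section after a twist of degree $0$.
\end{itemize}

\begin{lemma}\label{group}
Either $X=\PP(\mO\oplus\ell)$ with $0\ne\ell\in\Pic^0(E')$, or $X$ is the Atiyah surface, given by the nonsplit extension of $\mO$ by $\mO$. In case {\rm(A)}, $2\ell\neq0$. The complement $\GG$ of the sections of square zero contains the centres. It is a commutative algebraic group acting on $X$, with $\iota=-1$, and its origin can be chosen on any $\iota$-invariant fibre.
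\end{lemma}

\begin{proof}
On a section of square $-n$ the class $K_Y+L$ has degree $2-nu/2$, so $n\le0$. Take an invariant line bundle of degree $1$ on $f$. Its signs at the two fixed points of an invariant fibre are opposite. So its Lefschetz number vanishes, and its Euler characteristic is even. This excludes sections of square $1$, and hence $X$ has invariant $e=0$.

By \eqref{classes}, $A-Z_i$ is not effective, and in case (A) neither is $2A-Z_i$. This gives the assertions on $\ell$ and on the centres.

The commutative group $\mathrm{Aut}^0(X)$ acts simply transitively on $\GG$, see [Ma71]. In the decomposable case $\iota$ exchanges the two sections, by (ii) applied to their normal bundles. So in both cases each invariant fibre has a fixed point in $\GG$. With this point as origin, $\iota$ is a group automorphism with differential $-1$.
\end{proof}

The automorphisms $x\mapsto c-x$ of $X$, for $c\in\GG$, will be called \emph{reflections}.

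\section{Case (B)}\label{caseB}

Here $KR+R^2=0$, so the components of $R$ are elliptic curves of negative square. They are disjoint and lie in fibres of $\alpha$, so there are at most two of them. By \eqref{classes} and (i), $K$ is numerically divisible by $2$. Thus either $R$ is connected, or $R=R_1+R_2$ with $R_j^2=-2$.

\begin{proposition}
$R$ is connected.
\end{proposition}

\begin{proof}
Suppose not. Since $\rho(S)=4$, a reducible fibre of $\alpha$ consists of one or both of the $R_j$ and exactly one further curve $D$, say of multiplicity $m$. Each $R_j$ has multiplicity $1$, since multiplicity $\ge3$ would give $c>4$ in \eqref{ZS}. If the fibre contains one $R_j$, then $D^2=-2/m^2$, so $m=1$. If it contains both, then $m\le2$, and $m=2$ would give $c>KD+2\ge4$. So these fibres are reduced and $DR_j=2$. Now \eqref{ZS} shows that $\alpha$ has exactly four critical points: they are nodes, two on each $R_j$.

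The bundle $W=\alpha_*\omega_S$ has degree $1$. By Fujita's decomposition [CD17], $W=W_1\oplus U$, where $W_1$ is ample and $U$ comes from a unitary local subsystem of $R^1\alpha_*\CC$. Being ample of degree $1$, $W_1$ is stable. Let $e_j=\alpha(R_j)$, and let $\varrho_j\colon W|_{e_j}\to\CC$ be the residue at one of the nodes on $R_j$. The residue at the other is $-\varrho_j$. The $\varrho_j$ are nonzero, and independent if $e_1=e_2$. They vanish on $U$ by the Picard--Lefschetz formula, since a unipotent unitary monodromy is trivial.

The lines $H^0(W_1\otimes\lambda)$, $\lambda\in\hE$, form a line bundle $\mathcal L$ on $\hE$. A functional on $W_1|_e$ defines a section of $\mathcal L^{-1}\otimes\mathcal P_e$, where $\mathcal P$ is the Poincar\'e bundle. A nonzero functional gives a nonzero section. Otherwise its kernel, a subsheaf of $W_1$ of degree $0$, would have sections after every twist, contradicting stability.

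For $\omega\in H^0(K+\lambda)$, apply the global residue theorem [GH78, Chapter 5] to the section $d\alpha$ of $\Omega^1_S$ and to $\omega\cdot\sigma^*\omega\in H^0(2K)$. The two nodes on $R_j$ contribute equally, so
\[
\varrho_1(\omega)\varrho_1(\sigma^*\omega)+\varrho_2(\omega)\varrho_2(\sigma^*\omega)=0 .
\]
As $\sigma$ fixes the nodes, $\varrho_j(\sigma^*\omega)$ is, locally in $\lambda$, a unit times $\varrho_j(\omega)$. Hence the sections defined by $\varrho_1$ and $\varrho_2$ have the same divisor. This forces $e_1=e_2$ and makes $\varrho_1$, $\varrho_2$ proportional, a contradiction.
\end{proof}

The curve $R$ dominates $\PP^1$, because the fibres of $T\to\PP^1$ have rational components. A free involution of an elliptic curve cannot cover a reflection of $E'$, so $B=B_1+\iota B_1$ with $B_1$ elliptic and $B_1^2=-8$. By \eqref{classes} we can name the centres $\pm p_1,\pm p_2$ so that the image $\overline B\subset X$ of $B_1$ has class $8A+2f$, quadruple points at $p_1,p_2$ and double points at $-p_1,-p_2$.

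We regard $\varphi=p|_{B_1}$ as an isogeny, with kernel $H$ of order $8$. Since $B\to E'$ is \'etale, the branches of $\overline B\cup\iota\overline B$ at a centre are smooth and pairwise transversal. Let $\Delta_i,\delta_i\subset B_1$ be the preimages of $p_i$ and $-p_i$. We call these four sets \emph{blocks}; each lies in a coset of $H$.

The map $n\colon B_1\to X$ is a section of $X\times_{E'}B_1$ of class $A+2f$, and two distinct sections of this class have intersection number $4$. Comparing $n(x)$ with $n(x+h)$ and with $-n(h-x)$, we find:
\begin{itemize}
\item[(a)] every $h\in H\setminus0$ occurs four times as a difference of two elements of one block;
\item[(b)] every $h\in H$ occurs twice as a sum $x+y$ with $(x,y)\in(\Delta_1\times\delta_1)\cup(\Delta_2\times\delta_2)$.
\end{itemize}

\begin{lemma}
The reflection $j(x)=p_1+p_2-x$ preserves $\overline B$.
\end{lemma}

\begin{proof}
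Otherwise $\overline B\cdot j\overline B=32$ is accounted for by $p_1$ and $p_2$. As in (b), $\Delta_1+\Delta_2$ then covers its coset of $H$ exactly twice. Let $\chi\ne1$ be a character of $H$, extended to a unitary character of $B_1$. Put $a_i=|\sum_{\Delta_i}\chi|^2$ and $b_i=|\sum_{\delta_i}\chi|^2$. Then
\[
a_1+a_2+b_1+b_2=8,\qquad a_1b_1=a_2b_2,\qquad a_1a_2=0 .
\]
So either $b_1=b_2=4$ and $a_1=a_2=0$, or, up to exchanging indices, $a_1=b_2=0$ and $a_2=8-b_1$.

Suppose $H$ is cyclic. For the four faithful characters, which are Galois conjugate, we get $a_2>4$. But the mean of $a_2$ over them is at most $4$. Hence $H\cong\ZZ_4\times\ZZ_2$. Since $6$ is not a norm from $\ZZ[i]$, we always have $b_i\ne2$. So each $\delta_i$ is a \emph{pair}, by which we mean a coset of a subgroup of order $2$. The character with kernel $H[2]$ then has $a_1=a_2=0$. Thus each $\Delta_i$ consists of two pairs, lying in different cosets of $H[2]$. By (a), each element of order $2$ is the difference of exactly two of the six pairs.

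Suppose the two pairs in $\Delta_1$ have distinct differences, and let $k$ be either of them. For $\chi$ with $\ker\chi\cap H[2]=\{0,k\}$ we have $a_1\ne0$, so $a_2=b_1=0$. The other pair of difference $k$ must therefore be $\delta_2$. This cannot hold for both choices of $k$. So the pairs in $\Delta_1$ have a common difference $k$, and those in $\Delta_2$ a common difference $k'\ne k$. Neither lies in $2H$, or else some $a_i$ would be $16$. Fix $v$ of order $4$. Then $k+k'=2v$ and
\[
\Delta_1=x_1+\{0,k,v,v+k\},\qquad \Delta_2=x_2+\{0,k',v,v+k'\}.
\]
Let $D_h$ be the divisor where $n(x)=n(x+h)$. We have
\[
D_v=\{x_1,\,x_1+k,\,x_2,\,x_2+k'\},\qquad D_{v+k}=\{x_1,\,x_1+k,\,x_2+v,\,x_2+v+k'\},
\]
and their sums differ by $2v\neq0$. On the other hand, write $X=\PP(V)$ with $\det V$ trivial. Then $n$ corresponds to a subbundle $N^{-1}\subset\varphi^*V$ with $\deg N=2$, and $D_h\in|N+t_h^*N|$. As $t_k^*N\cong N$, we get $D_v\sim D_{v+k}$, a contradiction.
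\end{proof}

\begin{proposition}\label{noB}
Case {\rm(B)} does not occur.
\end{proposition}

\begin{proof}
A reflection preserving $\overline B$ has four fixed points on $B_1$. If it fixes a centre, it preserves every branch there, and so fixes the block pointwise.

Suppose $j$ fixes the two double points. Then $3p_1+p_2=p_1+3p_2=0$. The reflection $x\mapsto2p_1-x$ fixes $p_1,p_2$ and exchanges $-p_1,-p_2$. It preserves the class of the negative curve $B_1$, hence $B_1$ itself. It then has eight fixed points on $B_1$, which is absurd.

So $j$ exchanges the double points. Then $t=p_1+p_2$ has order $2$ and $\iota\overline B=\overline B+t$. The eight fixed points of $j$ on $X$ lie two by two on four fibres, and none is a centre. Hence $\overline B$ contains four of them and $\overline B+t$ contains the other four. The first four lie over a coset of $\varphi(B_1[2])$, with $|H[2]|\ge2$ of them on each fibre. So $|H[2]|=2$, and they are all the fixed points over that coset. It follows that $p(t)\notin\varphi(B_1[2])$. Therefore $H'=\varphi^{-1}\{0,p(t)\}$ is cyclic of order $16$.

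The set $\Delta=\Delta_1\cup\delta_2$ lies in a coset of $H'$, and $j\Delta=\Delta_2\cup\delta_1$. Use (a), and for $h\in H'\setminus H$ compare $n(x)$ with $n(x+h)+t$. We see that every $h\in H'\setminus0$ occurs four times as a difference in $\Delta$ or in $j\Delta$, hence twice in $\Delta$.

It is classical that $\ZZ_{16}$ has no such difference set [Tu65]. Indeed, translate $\Delta$ into $H'$ and let $\chi$ be faithful. Then $\xi=\sum_\Delta\chi$ satisfies $\xi\bar\xi=4$. Since $2$ is totally ramified in $\ZZ[\zeta_{16}]$, it divides $\xi$. But the coordinates of $\xi$ in the basis $1,\zeta_{16},\dots,\zeta_{16}^7$ are $0$ or $\pm1$, so $\xi=0$, a contradiction.
\end{proof}

\section{Case (A): the genus of the Albanese fibres}\label{caseA}

\subsection{The class of the fibre}
Now $KR+R^2=2$, so one component of $R$ has genus $2$ and the others are elliptic. Since $\rho(T)=3$, exactly one component has negative square. If it were elliptic, the genus $2$ component would support a fibre of $\alpha$ of odd multiplicity $\ge3$. That fibre would have $c\ge4$, and there would be another singular fibre, against \eqref{ZS}. So $R$ is irreducible of genus $2$. By \eqref{ZS} it has multiplicity $1$ in its fibre $F_0$. We take $\alpha(R)$ as the origin of $E$.

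The curve $F_0-R$ corresponds to an effective divisor $\Gamma$ on $Y$, and $F$ to the class $\Phi=L+\Gamma$. Here $L\equiv12A+2f-5Z$ and $Z^2=-2$. Solving $\Phi^2=\Phi L=0$ gives
\[
\Phi\equiv kP\quad\text{or}\quad\Phi\equiv kQ,\qquad\text{where}\quad P=4A+f-2Z,\quad Q=9A+f-3Z ,
\]
and $k=\Phi A$ is a positive integer. In the first case $\Gamma f\ge0$ gives $k\ge3$, and $g(F)=k+1$.

Let $\mH$ be the set of effective divisors on $S$ whose class corresponds to $P$. Let $\lambda(t)$ be the universal family at the origin of $\hE$. For $\Delta\in\mH$, let $w(\Delta)$ be the supremum of the $m$ such that the section defining $\Delta$ extends to a section of $\mO(\Delta)\otimes\lambda(t)$ modulo $t^m$.

\begin{lemma}\label{Pcurves}
If $\Phi\equiv kP$ then $\mH$ is empty. If $\Phi\equiv kQ$ then $\sum_{\Delta\in\mH}w(\Delta)\le3$.
\end{lemma}

\begin{proof}
We have $K\Delta=2$ and $\Delta^2=0$. So $\Delta$ is irreducible, or consists of two curves of square $-1$ meeting once. In particular distinct members of $\mH$ are disjoint. If $\Phi\equiv kP$, then $k\Delta$ is a fibre of $\alpha$ with $c\ge4$, which is impossible since $c(F_0)>0$.

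Let $\Phi\equiv kQ$, so that $\Delta F>0$. Represent $\lambda(t)$ by the operator $\bar\partial+t\,\overline{d\alpha}$. An extension $s_0+ts_1+\cdots$ satisfies $\bar\partial s_{i+1}=-s_i\overline{d\alpha}$. If $w(\Delta)\ge2$, then $s_1|_\Delta$ is holomorphic. It is nonzero, since otherwise $\overline{d\alpha}=-\bar\partial(s_1/s_0)$ on $S$. So it trivializes $\mO_\Delta(\Delta)$. If $w(\Delta)\ge3$, then $\overline{d\alpha}=-\bar\partial(s_2/s_1)$ on the normalization of $\Delta$, against $\Delta F>0$. Thus $w\le2$.

Suppose $\sum w\ge3$. Then there are $\Delta\ne\Delta'$ such that $\Delta-\Delta'$ is trivial on some member of $\mH$. A multiple of $\Delta-\Delta'$ lies in $\hE$, and that member dominates $E$, so $\Delta-\Delta'$ is torsion. We obtain a fibration of $S$ with fibres of class $nP$ and genus $n+1$. Its base is $\PP^1$, since it is not $\alpha$. The curve $R$ lies in a reducible fibre, so $8n\ge RC=24$. For each $\Delta\in\mH$, $n\Delta$ is a fibre. Hence $\mO_\Delta(\Delta)$ has order $n$ [BPV84, III.8.3], and $w(\Delta)=1$. Finally \eqref{ZS} gives $4>-4n+|\mH|(2n-2)$, so $|\mH|\le3$.
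\end{proof}

\subsection{A family of rank $2$ bundles}
Choose an invariant line bundle $\Theta\equiv5A+f-2Z$. Since $\iota$ acts freely on $\tS$, it acts on $L$ by $-1$ at all fixed points. So $2\Theta\sim K_Y+L$ by (ii).

A bundle $\lambda\in\hE[2]$ has a $\sigma$-linearization which is trivial along $R$. Hence $\varepsilon^*\lambda=\pi^*\tau(\lambda)$ for a homomorphism $\tau\colon\hE[2]\to\Pic^0(E')[2]$, whose kernel has order at most $2$.

The Poincar\'e bundle defines a bundle $\mE$ on $\hE\times Y$ with fibres $\mE_\lambda=\Theta\otimes\pi_*\varepsilon^*\lambda$. It has the following properties:
\begin{itemize}
\item[(E1)] $\det\mE_\lambda=K_Y$ and $c_2(\mE_\lambda)=0$, so $\chi(\mE_\lambda)=0$;
\item[(E2)] $\mE$ is $\iota$-linearized;
\item[(E3)] translation by $\lambda_0\in\hE[2]$ transforms $\mE$ into $\mE\otimes\tau(\lambda_0)$, up to a line bundle from $\hE$.
\end{itemize}
Let $M\subset Y$ be a general fibre $f$, or a section with $M^2=0$. Then $\chi(\mE_\lambda|_M)=0$. The inverse determinant of cohomology is a line bundle on $\hE$, with a \emph{theta section} vanishing where $h^0(\mE_\lambda|_M)\ne0$. Its degree $d(M)$ is unchanged if we twist $\mE$ by $\Pic^0(Y)$. By Grothendieck--Riemann--Roch, $d(M)=\pi^*M\cdot\varepsilon^*F=2\Phi M$.

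Suppose $0\to N\to\mE_\lambda\to N'\to0$ is exact, with $N,N'$ line bundles. To \emph{modify} $\mE$ is to replace it by the kernel of $\mE\to N'$, where $N'$ is supported on $\{\lambda\}\times Y$. This adds $\chi(N'|_M)$ to $d(M)$. The new fibre over $\lambda$ is an extension with subbundle $N'$ and quotient $N$. Its class in $H^1(N'-N)$ is the obstruction to extending the subbundle $N$ to first order.

For $\lambda\in\hE[2]$ we have $\mE_\lambda=(\Theta\oplus(\Theta-L))\otimes\tau(\lambda)$. We modify once at each of these four points, with $N=\Theta+\tau(\lambda)$. The new fibres are nonsplit: their class is a generator of $H^1(\mO_S)\subset H^1(Y,-L)$. Properties (E1)--(E3) persist, and now $d(M)=2\Gamma M$.

Call $\lambda$ \emph{special} if $\mE_\lambda|_f\not\cong\mO(-1)^{2}$ for general $f$. In that case there is a unique saturated line subsheaf $N_\lambda\subset\mE_\lambda$ with $N_\lambda f\ge0$, and it is $\iota$-invariant.

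\begin{lemma}\label{types}
$N_\lambda$ is a subbundle, and either $N_\lambda\in\Pic^0(E')[2]$ \emph{(first kind)} or $N_\lambda\equiv A$ \emph{(second kind)}.
\end{lemma}

\begin{proof}
Write $D=\Theta-N_\lambda\equiv aA+bf-mZ$, with $a\le5$. The sheaf $N_\lambda$ maps nontrivially to $\Theta\otimes\pi_*\varepsilon^*\lambda$. By adjunction and $\iota$-invariance we get an effective divisor $\Delta_\lambda$ on $S$, of class corresponding to $D$, with $\Delta_\lambda-\sigma\Delta_\lambda\sim2\lambda$. It is nonzero: this is clear if $2\lambda\ne0$, and follows from nonsplitness if $2\lambda=0$.

Thus $a,b\ge0$. Also $DL\ge0$, because $\Delta_\lambda C<RC$ shows that $\Delta_\lambda$ does not contain $R$. Moreover $D^2-DL=c_2(\mE_\lambda(-N_\lambda))\ge0$, that is,
\[
(6-a)(1-b)\ge(m-2)(m-3).
\]
Hence $b\le1$. If $b=0$, then $D^2\ge DL\ge0$ forces $D\equiv0$, which is excluded. So $b=1$, and $DL=2a+12-10m\ge0$ leaves $m=2$ and $a\in\{4,5\}$. In both cases $c_2(\mE_\lambda(-N_\lambda))=0$, so $N_\lambda$ is a subbundle.
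\end{proof}

Let $t$ be a coordinate at a special $\lambda$, and let $m_\lambda$ be the supremum of the $m$ such that $N=N_\lambda$ extends to a subbundle of $\mE$ modulo $t^m$. Put $N'=K_Y-N$. Such an extension is unique, as $\mathrm{Hom}(N,N')=0$. So it is $\iota$-invariant, and therefore \emph{constant} as a family of line bundles. The obstruction to extending it further lies in $H^1(N'-N)=H^0(R^1p_*(N'-N))$, and this direct image is locally free. Thus a nonzero obstruction remains nonzero on a general $f$.

For $\lambda$ of the second kind, $\Delta_\lambda\in\mH$ and $m_\lambda\le w(\Delta_\lambda)$. Moreover $\Delta_\lambda$ determines $2\lambda$. Let $\mu$ be the sum of the $m_\lambda$ over these points. Lemma \ref{Pcurves} and (E3) give
\begin{equation}\label{mu}
\mu=0\ \text{ if }\Phi\equiv kP,\qquad \mu\in\{0,4,8,12\}\ \text{ if }\Phi\equiv kQ .
\end{equation}

Now modify $m_\lambda$ times at each point of the second kind. On a general $f$, the new fibre is a nonsplit extension with subbundle $\mO(-3)$ and quotient $\mO(1)$. If it is still special, its destabilizing subsheaf is $N_1=N-D'$, with $D'\equiv A+bf-mZ$ effective. Then $0\le c_2(\mE_\lambda(-N_1))=2(m-m^2-b)$. Since $b\geq 0$ and $A-Z$ is not effective, $b=m=0$, and $N_1$ is a subbundle of the first kind.

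We have thus obtained a family satisfying (E1)--(E3), all of whose special points are of the first kind. For it
\begin{equation}\label{degrees}
d(f)=2\Gamma f-2\mu,\qquad d(M)=2\Gamma M ,
\end{equation}
where $M$ is any section of square zero if $\mu=0$, and a section of class $A$ otherwise.

\begin{proposition}\label{theta}
For such a section $M\cong E'$, either $K_Y|_M$ has order $2$ and generates the image of $\tau$, or $d(f)$ is a multiple of $4$ with $0\le d(f)\le4d(M)$.
\end{proposition}

\begin{proof}
Suppose the image of $\tau$ contains some $\tau_0\ne0,K_Y|_M$. Let $\lambda$ be special, with $N_\lambda=\xi$. Then $(\mE_\lambda\otimes\xi\otimes\tau_0)|_M$ is an extension of two nontrivial line bundles of degree $0$, so it has no sections. By (E3), the theta section of $\mE\otimes\xi$ along $M$ is not identically zero. It vanishes to order at least $m_{\lambda'}$ at every special $\lambda'$ with $N_{\lambda'}=\xi$, because the extension of $N_{\lambda'}$ is constant. There are four possible $\xi$, and $d(M)\ge0$ as $M$ is nef. Hence $\sum m_\lambda\le4d(M)$. In particular a general $\lambda$ is not special.

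The theta sections along the fibres of $p$ therefore define a divisor on $\hE\times E'$. It has degree $-\chi(\mE_\lambda)=0$ on $\{\lambda\}\times E'$, so it is a union of such curves, namely those with $\lambda$ special. For these $h^0(\mE_\lambda|_f)=1$, and the multiplicity is the order to which this section extends, which is $m_\lambda$. Thus $d(f)=\sum m_\lambda$, a multiple of $4$ by (E3).
\end{proof}

\begin{proposition}\label{k34}
We have $\Phi\equiv kP$, and one of the following holds.
\begin{itemize}
\item $k=3$, the two centres lie on one fibre, $\Gamma=f-Z$, and $\tau$ is bijective.
\item $k=4$, and the image of $\tau$ is $\{0,\tau_0\}$. Contracting the two curves $Z_i'=f-Z_i$ maps $Y$ onto $\PP(\mO\oplus\tau_0)$. The divisor $\Gamma$ is the strict transform of two distinct smooth fibres of the elliptic fibration of this surface, one through each new centre.
\end{itemize}
\end{proposition}

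\begin{proof}
Let $\Phi\equiv kQ$ and $M\equiv A$. By Lemma \ref{group}, $K_Y|_M$ does not have order $2$. So $d(f)=18k-24-2\mu$ is a multiple of $4$ between $0$ and $8k-16$. By \eqref{mu}, $k$ is even and $5k-4\le\mu\le12$. Then $k=2$ and $\mu=6$, contradicting \eqref{mu}. Hence $\Phi\equiv kP$.

Suppose $jP-L$ is the class of an invariant effective divisor $D$. The corresponding curve on $S$, added to $R$, is numerically proportional to $F$, so it contains $F_0$. Thus $k\le j$, and $D=\Gamma$ if $k=j$.

Now $3P-L\equiv f-Z$, so $k=3$ exactly when the centres lie on one fibre. In that case $\Gamma$ is a smooth rational curve meeting $B$, so $\pi^{-1}(\Gamma)$ is connected. Hence $\varepsilon$ is not pulled back from $E$, and $\tau$ is injective.

Let $k\ge4$. By (iii) there is an effective $M\equiv A+f-Z$. It is an irreducible section, for otherwise its vertical part would have class $f-Z$. We have $M^2=0$, $d(f)=8k-24$ and $4d(M)=8k-32$. By Proposition \ref{theta}, the normal bundle of $M$ is the unique nonzero element $\tau_0$ of the image of $\tau$. As $MZ_i'=0$, contracting the $Z'_i$ gives $\PP(\mO\oplus\tau_0)$, with the elliptic fibration $|2M|$. The classes $M-Z'_i$ and $2M-Z'_1-Z'_2$ are negative on $K_Y+L$, so the new centres lie on distinct smooth fibres. The strict transforms of these fibres add up to $4M-Z'_1-Z'_2\equiv4P-L$. Hence $k=4$.
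\end{proof}

\section{Case (A): Albanese fibres of genus $4$ and $5$}\label{last}

Let $Y_2\to Y$ be the \'etale base change that kills the image of $\tau$. On $\tS\times_YY_2$ the Albanese map of $S$ lifts through multiplication by $2$ on $E$. The lift descends to a morphism
\[
h\colon Y_2\longrightarrow E/{\pm1}=\PP^1 ,
\]
whose fibre class is the pullback of $\Phi/2$. The Galois group of $Y_2\to T$ acts on $\PP^1$ through the Klein group $E[2]$. The fibres over the four branch points of $E\to\PP^1$ are permuted simply transitively by $E[2]$. They have the form $B_j+2\Gamma_j$, where $\sum\Gamma_j$ is the pullback of $\Gamma$. We show that no such pencil exists.

\subsection{The case $k=4$}

\begin{proposition}\label{no4}
The case $k=4$ does not occur.
\end{proposition}

\begin{proof}
Here $Y_2$ is the blow-up of a product $E''\times\PP^1$ at four points $(z_j,w_j)$, with distinct $w_j$, and $\Gamma_j$ is the strict transform of $E''\times\{w_j\}$. The points form an orbit of the Galois group. In a suitable coordinate $w$, this group is generated by two involutions $a$, $b$. The first is a translation on $E''$ and $w\mapsto-w$; the second is a reflection on $E''$ and $w\mapsto1/w$.

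The pencil consists of sections of $\mathcal L\boxtimes\mO(8)$, $\deg\mathcal L=4$, with multiplicity $4$ at the four points. Since $h$ contracts $\Gamma_1$, we have $\mathcal L=\mO(4z_1)$. View $H^0(\mO(8))$ as the span of $w^{-4},\dots,w^4$. The involutions $a$, $b$ commute on this space and anticommute on the pencil, so their lifts to $\mathcal L$ anticommute.

Take the classical basis $X_0,\dots,X_3$ of $H^0(\mathcal L)$ made of eigenvectors for $E''[2]$. The $X_i$ vanish on four disjoint $E''[2]$-orbits, and their squares are pairwise independent elements of a $2$-dimensional space. We may assume that $X_0(z_1)=0$, that $X_0,X_1$ span an eigenspace of $a$, and that $b$ exchanges $X_0$ with $X_2$ and $X_1$ with $X_3$. After rescaling $X_1,X_3$ by a common factor,
\[
z_1=(0:1:1:\rho),\qquad X_1^2=\rho^2X_0^2+X_2^2,\qquad X_3^2=X_0^2+\rho^2X_2^2,\qquad \rho\ne0,\ \rho^4\ne1 .
\]

Let $U,V$ be the linear forms in $w,w^{-1}$ such that $(U,V)=(1,0)$ at $w_1$ and $(0,1)$ at $1/w_1$. They are exchanged by $b$, and $U^2+2\kappa UV+V^2=1$ for some $\kappa\ne\pm1$. The pencil is spanned by two eigenvectors $s$, $b^*s$ of $a$. Here $s=\sum h_iX_i$, where $h_0,h_1$ are quartic and $h_2,h_3$ are cubic forms in $U,V$. Neither $s$ nor $b^*s$ vanishes on any $\Gamma_j$.

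Expand $s$ in the local parameter $X_0/X_2$ at $z_1$. The multiplicity conditions at $(z_1,w_1)$ and at its image under $b$ become the following congruences, in the local rings at $w_1$ and $1/w_1$ respectively:
\[
\begin{array}{lll}
h_0\equiv0\ (V^3),\quad & h_1+h_2+\rho h_3\equiv0\ (V^4),\quad & \rho^3h_1+h_3\equiv0\ (V^2),\\[2pt]
h_2\equiv0\ (U^3), & h_3+h_0+\rho h_1\equiv0\ (U^4), & \rho^3h_3+h_1\equiv0\ (U^2).
\end{array}
\]
As $s$ does not vanish on $\Gamma_1$, we have $h_1(w_1)\ne0$, and we can normalize $h_2=(\rho^4-1)U^3$. Then $h_1\equiv U^3$ and $h_3\equiv-\rho^3U^3$ modulo $V^2$.

Some combination of $s$ and $b^*s$ vanishes on $2\Gamma_1$. Looking at its coefficient of $X_1$, we get $h_3\equiv\gamma V^3\ (U^2)$ for some $\gamma$. Since $V+\kappa U\equiv1\ (U^2)$, it follows that
\[
h_3=\gamma V^3-\rho^3U^3,\qquad h_0=(\rho^4-1)\gamma V^3(V+\kappa U).
\]
The two middle congruences now read
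\[
h_1\equiv U^3-\rho\gamma V^3\ \ (V^4),\qquad
\rho h_1\equiv\rho^3U^3-\gamma V^3+(1-\rho^4)\gamma V^3(V+\kappa U)\ \ (U^4).
\]
Put $\epsilon=(1-\kappa^2)/2\neq0$. We homogenize the cubic terms by means of the expansion
\[
1=U+\kappa V+\epsilon V^2/U-\kappa\epsilon V^3/U^2+\cdots
\]
at $w_1$, and of the symmetric one at $1/w_1$. This gives two expressions for the coefficients of $U^3V$, $U^2V^2$, $UV^3$ in $\rho h_1$:
\[
\rho\kappa=\rho^3+\gamma\kappa\epsilon,\qquad \rho\epsilon=-\gamma\epsilon,\qquad -\rho(\kappa\epsilon+\rho\gamma)=-\rho^4\gamma\kappa .
\]
Hence $\gamma=-\rho$ and $\kappa=\rho^2-\kappa\epsilon=\rho^4\kappa$. So $\kappa=0$, and then $\rho=0$, a contradiction.
\end{proof}

\subsection{The case $k=3$}
Write $E'=\CC/\Lambda$, with Weierstrass functions $\sg$ (sigma), $\zeta$, $\wp$ and quasi-periods $\eta_\omega$. Put the origin of $\GG$ on the fibre containing the centres. Then $\GG$ is the quotient of $\CC^2\ni(z,y)$ by the vectors $(\omega,-\eta_\omega)$, $\omega\in\Lambda$, and in the decomposable case also by $(0,2\pi i/\ell)$. Here $\ell\in\CC$ and $2\ell\notin\Lambda$. The centres are $(0,\pm y_0)$. They are the zeros on $z=0$ of
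\[
q=w+w^{-1}-c\quad(w=e^{\ell y}),\qquad\text{or of}\quad q=y^2-y_0^2\quad\text{in the Atiyah case}.
\]

Let $\vartheta(t)=\sg(t)^2(1,\wp(t))$, an even entire function with values in $\CC^2\setminus0$. It satisfies $\vartheta(t+\omega/2)=e^{\eta_\omega t}M_\omega\vartheta(t)$, where the constant matrices $M_\omega$ generate a Klein group in $PGL_2$. Let $\mM_t$ be the space of entire $\CC^2$-valued functions of $z$ with the same factor of automorphy as $\sg(z)\vartheta(t+z/2)$. These are the sections of a stable bundle of rank $2$ and degree $3$. So $\dim\mM_t=3$, and no nonzero element vanishes to order $2$ at $z=0$.

The cover $Y_2\to Y$ is induced by multiplication by $2$ on $E'$, and its group acts faithfully on the target of $h$. Since $\Phi/2\equiv6A+\frac32f-3Z$, the map $h$ is given by a $\CC^2$-valued function $\Psi(z,y)$, entire in $z$, with the factor of automorphy of some $\mM_{t_0}$. It is a combination of $w^{-3},\dots,w^3$, or a polynomial of degree $\le6$ in $y$. One lift of $\iota$ preserves every fibre of $h$, hence every $\Gamma_j$, so it is $(z,y)\mapsto(-z,-y)$. This gives $2t_0\in\Lambda$. After multiplying $\Psi$ by an exponential and by some $M_\omega$, we may assume that $t_0=0$ and $\Psi(-z,-y)=\pm\Psi(z,y)$.

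As $\Psi$ has multiplicity $3$ at the centres, $\Psi(0,y)=q^3v$ with $v\in\CC^2\setminus0$, and the sign is $+$. The coefficient of $z$ is odd and divisible by $q^2$. It is parallel to $v$, because $v\wedge\Psi$ vanishes doubly on the curve $\Gamma_j$ over $z=0$. Hence
\begin{equation}\label{expansion}
\Psi=q^3v+\gamma z\,\partial_y(q^3)\,v+z^2\Psi^{(2)}(y)+\cdots,\qquad\Psi^{(2)}(y_0)=0 ,
\end{equation}
for some $\gamma\in\CC$. Up to a constant, $\phi(t)=v\wedge\vartheta(t)$ equals $\sg(t+e)\sg(t-e)$ for some $e\in\CC$. Put
\[
\psi=\phi'/\phi=\zeta(t+e)+\zeta(t-e).
\]
For fixed $y$, the function $\sg(z)^{-2}\,\vartheta(z/2-\partial_y)\wedge\Psi$ is elliptic in $z$, with a single pole. The vanishing of its residue gives
\begin{equation}\label{residue}
\big(\phi'(\partial_y)-2\gamma\,\partial_y\,\phi(\partial_y)\big)q^3=0 .
\end{equation}

In the Atiyah case \eqref{residue} means $\phi'-2\gamma t\phi=O(t^7)$. Then $e\notin\Lambda$ and $\wp''(e)=\wp^{(4)}(e)=0$. Since $\wp^{(4)}=12(\wp'^2+\wp\wp'')$, we get $\wp'(e)=\wp''(e)=0$, which is impossible. So $X$ is decomposable.

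The same residue argument shows that elements $\Xi\in\mM_t$ satisfy $2\vartheta(t)\wedge\Xi'(0)=\vartheta'(t)\wedge\Xi(0)$. By dimension, every $1$-jet satisfying this relation occurs exactly once. Therefore $\mM_t$ contains an element of the form
\[
e^{\mu z}\big(v+z^2\mathbf u+O(z^3)\big)
\]
if and only if $\phi'(t)=2\mu\phi(t)$, and it is then unique.

\begin{lemma}\label{jets}
Choose coordinates on $\CC^2$ in which $v$ is proportional to $(0,1)$ and $\vartheta=\phi\cdot(1,r)$, where
\[
r=\zeta(t-e)-\zeta(t+e)+\zeta(2e)\ \text{ if }2e\notin\Lambda,\qquad r=\wp(t-e)\ \text{ if }2e\in\Lambda ,
\]
and rescale $v$ to be $(0,1)$. If $\phi(t)\ne0$, then $-8\mathbf u=(-2r,\ r^2-3\wp(2e))$ in the first case, and $-8\mathbf u=(-2,\ 4r)$ in the second. If $2e\in\Lambda$ and $t\in e+\Lambda$, the first coordinate of $-8\mathbf u$ is $6$.
\end{lemma}

\begin{proof}
Write $e^{-\mu z}\vartheta(t+z/2)=\sum\chi_iz^i$, and let $g$ be its product with $\sg(z)^{-1/2}$. The function $g$ has constant multipliers. So $\mM_t$ contains $e^{\mu z}$ times each of
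\begin{gather*}
\sg^{3/2}g=\chi_0z+\chi_1z^2+\cdots,\qquad -2\sg^{3/2}g'=\chi_0-\chi_1z-3\chi_2z^2+\cdots,\\
\sg^{3/2}\big(g''-\tfrac34\wp g\big)=-\chi_1+3\chi_3z^2+\cdots .
\end{gather*}
For general $t$ and $2\mu=\psi(t)$, the vector $\chi_1$ is a nonzero multiple of $v$. The third function then yields
\[
-8\mathbf u=\big(\psi''/r',\ \ r\psi''/r'+3\psi'+r'''/r'\big).
\]
In the first case $\psi'=\wp(2e)-r^2$, and in the second $\psi'=-2r$. In both $r'''=-6\psi'r'$. This proves the formulae for general $t$, and by continuity whenever $\phi(t)\neq0$.

If $2e\in\Lambda$ and $t\in e+\Lambda$, then $\sum\chi_iz^i$ is a unit times $(z^2/4+\cdots,1)$. The required element is a combination of the first two functions, and the first coordinate of $\mathbf u$ is $-3/4$.
\end{proof}

\begin{proposition}\label{no3}
The case $k=3$ does not occur.
\end{proposition}

\begin{proof}
First, $c\ne0$. Otherwise $w\mapsto-w$ exchanges the centres. By (iii), applied to the class $2A+f-2Z$ on the quotient surface, $P$ would be effective on $Y$. As $\tS\to E$ has connected fibres, $\alpha$ would have a fibre of multiplicity $\ge3$. This fibre would contribute at least $4$ to \eqref{ZS}, leaving nothing for $F_0$.

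Write $q^3=\sum a_jw^j$, so that
\[
a_{\pm3}=1,\qquad a_{\pm2}=-3c,\qquad a_{\pm1}=3(c^2+1),\qquad a_0=-c(c^2+6).
\]
The coefficient of $w^j$ in $\Psi$ lies in $\mM_{j\ell}$. By \eqref{expansion} it vanishes if $a_j=0$, and otherwise equals $a_je^{\gamma j\ell z}(v+z^2\mathbf u_j+\cdots)$, with $\mathbf u_{-j}=\mathbf u_j$. Equation \eqref{residue} says
\begin{equation}\label{linear}
\phi'(j\ell)=2\gamma j\ell\,\phi(j\ell)\qquad\text{whenever }a_j\ne0 .
\end{equation}
The condition $\Psi^{(2)}(y_0)=0$, divided by $c$, says
\begin{equation}\label{weights}
\sum_{j=0}^3b_j\mathbf u_j=0,\qquad (b_0,b_1,b_2,b_3)=(-c^2-6,\ 3c^2+3,\ 6-3c^2,\ c^2-3).
\end{equation}
Note that $\sum b_j=0$, and that $b_j=0$ if $a_j=0$. Put $r_j=r(j\ell)$. Then $r_i=r_j$ if and only if $(i+j)\ell$ or $(i-j)\ell$ lies in $\Lambda$. We view $E'$ as a plane cubic through $(\mathsf x,\mathsf y)=(\wp,\wp'/2)$.

\smallskip
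\emph{Case 1: $2e\notin\Lambda$.} The zeros of $\phi$ are simple, so $\phi(j\ell)\ne0$ when $a_j\ne0$. By Lemma \ref{jets}, $\sum b_j(1,r_j,r_j^2)=0$. So if at most three distinct values $r_j$ are involved, the weights attached to each value add up to zero. For $c^2=-1$ the weights are $(-5,0,9,-4)$, which forces $r_0=r_2$, against $2\ell\notin\Lambda$. If $3\ell\in\Lambda$ we would get $b_0+b_3=0$, whereas $b_0+b_3=-9$.

So $3\ell\notin\Lambda$, and \eqref{linear} holds for $j=1,2,3$. Let $t_1+t_2+t_3=0$, with the $t_i$ on the line $\mathsf y=m\mathsf x+n$, and put $N=m\wp(e)+n$. From $\psi=2\zeta+\wp'/(\wp-\wp(e))$ and $\sum\zeta(t_i)=-m$ one finds
\[
\sum_i\psi(t_i)=\frac{m\wp'(e)^2-N\wp''(e)}{\wp'(e)^2/4-N^2}.
\]
The numerator is a nonzero linear form in $(m,n)$. By \eqref{linear} it vanishes for the triples $(\ell,\ell,-2\ell)$ and $(\ell,2\ell,-3\ell)$. Both lines pass through $\ell$, where $\mathsf y\ne0$, so they coincide. Hence $\ell$ has order $4$. But then $r_0$, $r_1=r_3$ and $r_2$ are distinct, so $b_0=b_2=0$, which is impossible.

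\smallskip
When $2e\in\Lambda$, let $I$ be the set of $j\in\{0,1,2,3\}$ with $j\ell\in e+\Lambda$. The first coordinate of \eqref{weights} gives $\sum_{j\in I}b_j=0$.

\smallskip
\emph{Case 2: $e\in\Lambda$.} Since $b_0+b_3\neq0$, we have $I=\{0\}$ and $c^2=-6$. By \eqref{linear}, $\zeta(j\ell)=j\zeta(\ell)$ for $j=2,3$, so the two lines above are horizontal. Then $\wp'(-2\ell)=\wp'(\ell)=\wp'(2\ell)$. Thus $\wp'(\ell)=0$, against $2\ell\notin\Lambda$.

\smallskip
\emph{Case 3: $e$ has order $2$.} Now $I$ is $\{2\}$, $\{3\}$ or empty, and $\psi=2\zeta(t-e)+2\zeta(e)$. If $I=\{2\}$, then $c^2=2$ and we may take $e=2\ell$. The equation $\psi(3\ell)=3\psi(\ell)$ becomes $\zeta(2\ell)=2\zeta(\ell)$. It gives $\wp'(\ell)=\wp'(-2\ell)=0$, again impossible.

So $2\notin I$. Rescale $\Lambda$ so that the Jacobi function $\sn$, of parameter $m\ne0,1$, has its zeros on $\Lambda$ and its poles on $e+\Lambda$. Put $s_j=\sn(j\ell)$. Then $r-r_0$ is a nonzero multiple of $\sn^2$, and
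\[
\psi(t)+\psi(t')-\psi(t+t')=2m\sn t\,\sn t'\,\sn(t+t').
\]
In particular $\psi(2\ell)\ne2\psi(\ell)$. So $a_1=0$, that is $c^2=-1$, and $I$ is empty. Now \eqref{linear} for $j=2,3$ gives $s_1=2s_3$. The second coordinate of \eqref{weights} gives $9s_2^2=4s_3^2=s_1^2$. Substitute in the identities
\[
s_1s_3(1-ms_1^2s_2^2)=s_2^2-s_1^2,\qquad s_2^2(1-ms_1^4)^2=4s_1^2(1-s_1^2)(1-ms_1^2).
\]
The first gives $ms_1^4=25$, and the second then gives $s_1^2+ms_1^2=10$. Hence $s_1^2=ms_1^2=5$ and $m=1$, a contradiction.
\end{proof}

Propositions \ref{noB}, \ref{k34}, \ref{no4} and \ref{no3} prove Theorem \ref{exclusion}. The proof of Theorem \ref{main} is complete.

\section{A surface which is not isogenous to a product}\label{bielliptic}

The branch curve below is a configuration of the kind used by Di Cerbo and Stover [DS17] to construct ball quotients. The idea of taking a double cover branched along such a curve comes from [PRR20], where it is applied to an abelian surface and gives $p_g=q=2$.

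\begin{proof}[Proof of Proposition \ref{example}]
Let $\rho=e^{2\pi i/3}$ and $a=(1-\rho)/3$. On the abelian surface
\[
\CC/\ZZ[\rho]\ \times\ \CC/(\ZZ(1-\rho)+2\ZZ)
\]
the automorphism $g(w,z)=(\rho w,z+a)$ is free of order $3$. Let $X$ be the bielliptic quotient. The $g$-orbit of the curve $w=z$ consists of
\[
w=z,\qquad w=\rho(z-a),\qquad w=\rho^2(z-2a).
\]
Any two of these meet transversally in the same six points, two on each of the curves $w=-\rho^i/3$. The six curves have no other intersections. Their image in $X$ is $D_0+D_1$, where $D_0$ comes from the curves $w=-\rho^i/3$. Its only singularities are two ordinary quadruple points.

Let $f_1$, $f_2$ be the reduced images of $w=0$ and $z=0$, so that $f_1f_2=1$. Then $D_0\equiv3f_1$ and $D_1\equiv3f_1+2f_2$. The torsion of $H^2(X,\ZZ)$ is killed by $3$, so $D_0+D_1$ is divisible by $2$ in $\Pic(X)$. Let $Y$ be the blow-up at the two points, with exceptional divisor $Z=Z_1+Z_2$. The strict transforms $B_0\equiv3f_1-Z$ and $B_1\equiv3f_1+2f_2-3Z$ are disjoint smooth elliptic curves. Let $S\to Y$ be a double cover branched along $B_0+B_1\sim2L$.

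We have $K_Y+L\equiv3f_1+f_2-Z$. Twice this class is $B_0+B_1+2Z$, and it is positive on each of these curves, so it is nef. Thus $S$ is minimal of general type, with
\[
K_S^2=2(K_Y+L)^2=8,\qquad \chi(\mO_S)=\tfrac12L(K_Y+L)=1 .
\]

Suppose $q(S)>1$. Then $S$ has anti-invariant holomorphic $1$-forms, and their wedge products vanish because $p_g(Y)=0$. So the map to the anti-invariant quotient of $\mathrm{Alb}(S)$ has a curve as image, and it contracts the ramification curve. Its fibre gives a nonzero rational isotropic class on $Y$ orthogonal to $B_0$ and $B_1$. But the orthogonal complement of $B_0,B_1$ has the orthogonal basis $6f_1+2f_2-3Z$, $Z_1-Z_2$, with squares $6$ and $-2$. It therefore contains no such class.

Hence $p_g(S)=q(S)=1$. Since $S$ contains elliptic curves, its universal cover is not the bidisk.
\end{proof}

\section{Open problems}\label{open}

\noindent\textbf{Problem 1.} Theorem \ref{main} does not cover involutions whose quotient is ruled over an elliptic curve. Determine the surfaces with $p_g=q=1$, $K^2=8$ and hyperelliptic Albanese fibres.

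\medskip
\noindent\textbf{Problem 2.} Is there a positive-dimensional family of surfaces with $p_g=q=1$, $K^2=8$ which are not isogenous to a product?

\end{document}
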